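\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sss}{\mathbb S}
\newcommand{\gp}{{\rm gp}}
\newcommand{\cy}{B^{\rm cy}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Smash products of Segal's $\Gamma$-sets\\ and the absolute square of $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a normal form for the elements of the smash product of finitely many arbitrary $\Gamma$-sets. It contains the description of $H\B\wedge H\B$ by Connes and Consani, and it makes their tensor square of the integers, $H\Z\wedge H\Z$, explicit. We then determine the stable homotopy type of this square, which splits according to the connected bipartite graphs. Its homotopy groups are $\Z$, $0$, $(\Z/2)^2$ and, in every degree $\geq 3$, the sum of countably infinitely many copies of $\Z/p$ for every prime $p$. We deduce the homotopy type of $HA\wedge HB$ for all commutative monoids $A$ and $B$, and we decide when it agrees with the derived smash product. Finally, the Hochschild complex of a ring, formed with the smash product of $\Gamma$-sets, is shown to compute Shukla homology.
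\end{abstract}

\tableofcontents

\section{Introduction}

In the absolute algebra of A.~Connes and C.~Consani \cite{CC}, Segal's $\Gamma$-sets take the place of abelian groups and their smash product \cite{Lyd} takes the place of the tensor product. The unit $\sss$ is the absolute base, and the object $\Z\otimes_{\F_1}\Z$ becomes the $\sss$-algebra $H\Z\wedge H\Z$. The smash product is a non-filtered colimit, and it is not obvious when two of its elements are equal. Theorem 4.9 of \cite{CC} solves this problem for the Boolean semifield $\B$: the elements of $(H\B\wedge H\B)(k_+)$ other than the base point are the isomorphism classes of reduced $k$-relations. For the integers, Proposition 7.4 of \cite{CC} shows that $H\Z\wedge H\Z$ is not isomorphic to $H\Z$. Its structure is left undetermined there, as is its relation to the smash product of Eilenberg--Mac Lane spectra (Remark 7.5).

The comparison theorems of M.~Lydakis and S.~Schwede \cite{Lyd,Sch} require a cofibrant factor and do not apply to this square. The recent paper \cite{CC2} points out that the smash product of discrete $\Gamma$-sets need not agree with the derived one, and works with the latter. Other recent work treats the extension of scalars from $\sss$ to $\Z$ \cite{Xu} and the interplay between smash product and composition \cite{Hor}. We know of no earlier computation of $H\Z\wedge H\Z$ or of its higher homotopy groups. The goal of this article is to compute both. Throughout, the smash product of $\Gamma$-sets is the one of \cite{CC}, formed without any cofibrant replacement. We obtain the following results.

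\smallskip
$(i)$ For arbitrary $\Gamma$-sets $F_1,\dots,F_r$, each element of $F_1\wedge\dots\wedge F_r$ has a reduced representative, unique up to isomorphism (Theorem \ref{normal}). For $H\Z\wedge H\Z$ one finds the reduced $k$-relations whose lines and columns are weighted by non-zero integers.

$(ii)$ The spectrum of $H\Z\wedge H\Z$ is a wedge of Eilenberg--Mac Lane spectra, and
\[
\pi_n(H\Z\wedge H\Z)\cong
\begin{cases}
\Z & n=0,\\
0 & n=1,\\
(\Z/2)^2 & n=2,\\
\bigoplus_{p\ \text{prime}}(\Z/p)^{(\N)} & n\geq 3.
\end{cases}
\]
Here $(\Z/p)^{(\N)}$ is a countably infinite direct sum. Theorem \ref{main} treats all smash powers. For the derived smash product, by contrast, the homotopy groups of positive degree are finite.

$(iii)$ For all commutative monoids $A$ and $B$ we determine the spectrum of $HA\wedge HB$. The comparison map from the derived smash product is an equivalence if and only if each prime acts invertibly on the group completion of $A$ or on that of $B$ (Theorem \ref{coeff}).

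$(iv)$ For every ring $R$, the cyclic bar construction $[q]\mapsto HR^{\wedge(q+1)}$ computes the Shukla homology of $R$ over $\Z$ (Theorem \ref{hoch}). For $R=\Z$ it is therefore trivial in positive degrees. Thus the cofibrant replacement cannot be omitted from the definition of topological Hochschild homology over $\sss$.

\smallskip
The proof of $(i)$ combines the two reductions used in \cite{CC} with a confluence argument in the sense of Newman \cite{New}. For $(ii)$ we replace $\Z$ by $\N$, so that the elements become bipartite graphs with labelled edges, and we send a graph to the sum of its connected subgraphs. This extends the splitting of the homology of symmetric products due to Steenrod and Dold \cite{Dold}. The contribution of a graph is the homology of the classifying space of the family of intransitive subgroups of its automorphism group. For symmetric groups these spaces are those of Lesh \cite{Lesh}, studied further in \cite{AD}. The infinite $p$-torsion comes from coset graphs of suitable $p$-groups.

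\section{$\Gamma$-sets and $\Gamma$-spaces}

\subsection{Notation}

A $\Gamma$-set is a functor $F$ from finite pointed sets to pointed sets with $F(*)=*$. A $\Gamma$-space is a simplicial $\Gamma$-set. For a set $I$ we put $I_+=I\amalg\{*\}$, and we write $k_+$ for $\{1,\dots,k\}_+$. For a commutative monoid $A$ and a pointed set $Z$, we let $A[Z]$ be the monoid of finitely supported maps $Z\setminus\{*\}\to A$. It is functorial in $Z$ by summation over the fibres, and $HA(Z)=A[Z]$. The group completion of $A$ is denoted by $A^\gp$.

The smash product is the colimit of pointed sets
\begin{equation}\label{day}
(F_1\wedge\dots\wedge F_r)(Z)=\varinjlim_{v:\,I_{1+}\wedge\dots\wedge I_{r+}\to Z}F_1(I_{1+})\wedge\dots\wedge F_r(I_{r+}).
\end{equation}
It extends degreewise to $\Gamma$-spaces. It is symmetric monoidal, with unit $\sss(Z)=Z$, and it preserves colimits in each variable \cite{Lyd}. The representable $\Gamma$-sets $\Gamma^n(Z)=Z^n$ satisfy $(\Gamma^n\wedge F)(Z)=F(Z^n)$. Hence, for a subgroup $K$ of the symmetric group $\Sigma_n$,
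\begin{equation}\label{rep}
\bigl((\Gamma^n/K)\wedge F\bigr)(Z)=F(Z^n)/K .
\end{equation}
For a pointed simplicial set $Y$ we write $Y\wedge F$ for the $\Gamma$-space $Z\mapsto Y\wedge F(Z)$.

\subsection{Stable equivalences}\label{stable}

We use the following standard facts \cite{BF,Lyd,Sch,DGM}. A $\Gamma$-space $F$, evaluated degreewise on the simplicial spheres $S^N=(S^1)^{\wedge N}$, gives a spectrum $\underline F$. The space $F(S^N)$ is $(N-1)$-connected. One sets
\[
\pi_nF=\varinjlim_N\pi_{n+N}F(S^N),
\]
and a map is a \emph{stable equivalence} if it is bijective on these groups. The functor $\pi_*$ turns wedges into sums, commutes with filtered colimits, and associates a long exact sequence to $F'\subset F\to F/F'$. A map of simplicial $\Gamma$-spaces which is a stable equivalence in each degree induces a stable equivalence of the diagonals.

If $F_s^c\to F_s$ are cofibrant replacements, the spectrum of $F_1^c\wedge\dots\wedge F_r^c$ is the derived smash product of the spectra $\underline{F_s}$. We call
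\begin{equation}\label{compar}
c:F_1^c\wedge\dots\wedge F_r^c\longrightarrow F_1\wedge\dots\wedge F_r
\end{equation}
the \emph{comparison map}. Two more classical facts will be needed.

\begin{lem}\label{classical}
$(i)$ Let $K$ be a finite group and $f$ a $K$-equivariant map of simplicial sets. If $f$ is $m$-connected (resp.\ a weak equivalence) on the fixed points of every subgroup of $K$, then so is the map induced on $K$-orbits.

$(ii)$ If $M$ is a connected simplicial commutative monoid, then $M\to M^\gp$ is a weak equivalence.
\end{lem}

\begin{proof}
$(i)$ Up to equivariant homotopy equivalence, the target of $|f|$ is obtained from its source by attaching equivariant cells of dimension $>m$ (see \cite[Chapter II]{tD}). One then passes to orbits.

$(ii)$ See \cite{Qui}. For a discrete commutative monoid $A$, the translation category of $A$ acting on $A^\gp$ is filtered, so $BA\to BA^\gp$ is a weak equivalence by Quillen's Theorem A. Applying this degreewise gives $BM\simeq BM^\gp$. A connected simplicial monoid is equivalent to the loop space of its classifying space, whence the claim.
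\end{proof}

\section{Smash products}

In this section we evaluate the colimit \eqref{day}. We fix $\Gamma$-sets $F_1,\dots,F_r$, with $r\geq1$, and a finite pointed set $Z$.

\subsection{Arrays}

\begin{defn}
An \emph{array} $\alpha=(I_s,a_s,v)$ consists of finite sets $I_1,\dots,I_r$, of \emph{weights} $a_s\in F_s(I_{s+})$, and of a map $v:I_1\times\dots\times I_r\to Z$, which we also view as a pointed map on $I_{1+}\wedge\dots\wedge I_{r+}$. A \emph{morphism} $\alpha\to\alpha'$ is a family of pointed maps $f_s:I_{s+}\to I'_{s+}$ such that
\[
F_s(f_s)(a_s)=a'_s,\qquad v=v'\circ(f_1\wedge\dots\wedge f_r).
\]
It is \emph{injective} (resp.\ \emph{surjective}) if all the $f_s$ are.
\end{defn}

Suppose that $a_s=*$ for some $s$. Replacing $I_s$ by $\emptyset$ then gives an array which maps both to $\alpha$ and to the empty array, in which all the sets are empty. So the identification of base points in \eqref{day} already follows from the morphisms. Therefore $(F_1\wedge\dots\wedge F_r)(Z)$ is the set of connected components of the category of arrays, pointed by the empty array.

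Let $F$ be a $\Gamma$-set and $J\subset I$. Let $e_J:I_+\to I_+$ be the identity on $J$ and $*$ elsewhere. The map $F(J_+)\to F(I_+)$ is split injective, and its image is the set of fixed points of $F(e_J)$. Since $e_Je_{J'}=e_{J\cap J'}$, each $a\in F(I_+)$ comes from $F(J_+)$ for a smallest $J$, which we call the \emph{support} of $a$.

The \emph{slice} of an array at $i\in I_{s+}$ is the map $\prod_{t\neq s}I_t\to Z$ obtained by giving the $s$-th variable of $v$ the value $i$. The slice at $*$ is the \emph{trivial} slice, with constant value $*$.

\begin{defn}
An array is \emph{reduced} if, for every $s$, the support of $a_s$ is $I_s$ and the slices at the elements of $I_s$ are non-trivial and pairwise distinct.
\end{defn}

Replacing each $I_s$ by the support of $a_s$ gives an array $\mathsf s\alpha$ and an injective morphism $\mathsf s\alpha\to\alpha$. Identifying the elements of each $I_{s+}$ which have the same slice, and pushing the weights forward, gives an array $\mathsf q\alpha$ and a surjective morphism $\alpha\to\mathsf q\alpha$. (To see that $v$ descends, change one variable at a time.) An array is reduced exactly when these two morphisms are isomorphisms.

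\begin{lem}\label{moves}
$(i)$ Let $\beta\to\alpha$ be injective. Then $\mathsf s\alpha\to\alpha$ factors through an injective morphism $\mathsf s\alpha\to\beta$.

$(ii)$ Let $\alpha\to\beta$ be surjective. Then $\alpha\to\mathsf q\alpha$ factors through a surjective morphism $\beta\to\mathsf q\alpha$.

$(iii)$ Every morphism is a surjective morphism followed by an injective one.
\end{lem}

\begin{proof}
$(i)$ View the index sets of $\beta$ as subsets $J_s\subset I_s$. Since $a_s$ comes from $F_s(J_{s+})$, its support lies in $J_s$. The inclusions respect the weights because $F_s(J_{s+})\to F_s(I_{s+})$ is injective.

$(ii)$ Let $(f_s)$ be the given morphism. If $f_s(i)=f_s(i')$, the slices of $\alpha$ at $i$ and $i'$ agree. So the quotient maps defining $\mathsf q\alpha$ have the form $g_sf_s$. The $g_s$ are surjective and respect the weights. They are compatible with the maps to $Z$ because $f_1\wedge\dots\wedge f_r$ is surjective.

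$(iii)$ Take the images of the $f_s$ as pointed index sets, push the weights forward to them, and restrict $v'$.
\end{proof}

\subsection{The set $(F_1\wedge\dots\wedge F_r)(Z)$}

\begin{thm}\label{normal}
Let $F_1,\dots,F_r$ be arbitrary $\Gamma$-sets.

$(i)$ Every connected component of the category of arrays contains a reduced array, unique up to isomorphism. It is reached from any array of the component by applying $\mathsf s$ and $\mathsf q$ alternately, a finite number of times.

$(ii)$ The $\Gamma$-set $F_1\wedge\dots\wedge F_r$ is canonically isomorphic to the functor which sends $Z$ to the set of isomorphism classes of reduced arrays. A pointed map $\phi:Z\to Z'$ acts by replacing $v$ by $\phi\circ v$ and then reducing.
\end{thm}

\begin{proof}
$(i)$ If $\alpha$ is not reduced, then $\mathsf s$ or $\mathsf q$ decreases $\sum|I_s|$. This gives existence.

For uniqueness, write $\alpha\rhd\beta$ if there is an injective morphism $\beta\to\alpha$ or a surjective morphism $\alpha\to\beta$. By Lemma \ref{moves}$(iii)$, the classes of the equivalence relation generated by $\rhd$ are the connected components. We claim that
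\begin{equation}\label{diamond}
\alpha\rhd\beta,\ \ \alpha\rhd\gamma\quad\Longrightarrow\quad \beta\rhd\delta\ \text{ and }\ \gamma\rhd\delta\ \text{ for some }\delta .
\end{equation}
If both morphisms are injective, take $\delta=\mathsf s\alpha$. If both are surjective, take $\delta=\mathsf q\alpha$. In the remaining case we may assume that $\beta\to\alpha$ is injective and $\alpha\to\gamma$ is surjective. We then factor the composite as a surjective morphism $\beta\to\delta$ followed by an injective morphism $\delta\to\gamma$. This proves \eqref{diamond}.

By repeated use of \eqref{diamond}, two $\rhd$-chains with the same origin can be continued to a common end. By induction on the length of a zigzag, any two arrays of one component are therefore the origins of two $\rhd$-chains with a common end. If $\alpha$ is reduced and $\alpha\rhd\beta$, then $\beta\cong\alpha$ by Lemma \ref{moves}$(i)$ and $(ii)$. Hence two reduced arrays of one component are isomorphic.

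$(ii)$ This follows from $(i)$, since $\phi$ acts on \eqref{day} by composition with $v$.
\end{proof}

Recall from \cite{CC} that a reduced $k$-relation is a non-empty finite matrix with entries in $k_+$ whose lines are non-trivial and pairwise distinct, and likewise for the columns.

\begin{cor}\label{weighted}
$(i)$ Let $A$ and $B$ be commutative monoids. The elements of $(HA\wedge HB)(k_+)$ other than the base point are the isomorphism classes of reduced $k$-relations in which every line carries a non-zero element of $A$ and every column a non-zero element of $B$.

$(ii)$ If $F'\subset F$, then $F'\wedge M\to F\wedge M$ is injective for every $\Gamma$-set $M$.
\end{cor}

\begin{proof}
$(i)$ The support of $a\in A[I_+]$ is $\{i\mid a(i)\neq0\}$. If one index set of a reduced array is empty, so is the other.

$(ii)$ The support of an element of $F'$ is the same in $F'$ and in $F$, so reduced arrays remain reduced, with the same isomorphisms.
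\end{proof}

For $A=B=\B$ the only non-zero weight is $1$, and $(i)$ is Theorem 4.9 of \cite{CC}. Statement $(ii)$ is due to Lydakis \cite{Lyd}.

\begin{rem}
In $H\Z\wedge H\Z$ one reduces a matrix by merging equal lines and adding their weights, by deleting trivial lines and lines of weight $0$, and by doing the same for columns. Unlike for $\B$, a merger can create a weight $0$, and the resulting deletion can make two columns equal. This is why the process must be iterated. The product of the $\sss$-algebra $H\Z\wedge H\Z$ is the Kronecker product of weighted matrices. As an example, the matrix $(1)$ with weights $(2;1)$, the same matrix with weights $(1;2)$, and the identity matrix of size two with all weights $1$ are three distinct elements above $2\in H\Z(1_+)$.
\end{rem}

\subsection{$H\N^{\wedge r}$ and $r$-graphs}

\begin{defn}
An \emph{$r$-graph} $G=(E,\rho_1,\dots,\rho_r)$ is a finite set $E$ of \emph{edges} with $r$ equivalence relations whose intersection is the equality. It is \emph{connected} if $E\neq\emptyset$ and the $\rho_s$ generate the total relation $E\times E$. The group $\Aut G$ consists of the permutations of $E$ which preserve each $\rho_s$.
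\end{defn}

The set $E$ embeds in $\prod_sE/\rho_s$. In particular, a $2$-graph is a bipartite graph without isolated vertices, with sides $E/\rho_1$ and $E/\rho_2$. A subset $S\subset E$ defines an $r$-graph $G_S$ by restriction. A \emph{labelling} of $G$ in $Z$ is a map $x:E\to Z\setminus\{*\}$. We put $T_r=H\N^{\wedge r}$.

\begin{lem}\label{graphs}
$T_r(Z)$ is the set of isomorphism classes of labelled $r$-graphs $(G,x)$, pointed by the empty graph. A pointed map $\phi$ sends $(G,x)$ to $(G_S,\phi\circ x|_S)$, where $S=\{e\mid\phi(x(e))\neq*\}$.
\end{lem}

\begin{proof}
Associate to $(G,x)$ the array $\alpha$ with $I_s=E/\rho_s$, with weights identically $1$, and with $v=x$ on $E$ and $v=*$ elsewhere. This identifies labelled $r$-graphs with the arrays having weights $1$ and no trivial slice. The array $\mathsf q\alpha$ is reduced, and its weights count how often each slice occurs in $\alpha$. Conversely, one recovers $\alpha$ up to isomorphism by repeating each index according to its weight, and every reduced array arises in this way. Theorem \ref{normal} gives the bijection. Deleting trivial slices is a surjective morphism, which gives the action of $\phi$.
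\end{proof}

\section{Universal equivalences}

The smash product does not preserve all stable equivalences, as will follow from Theorem \ref{main}. In this section we find enough maps which it does preserve.

\begin{defn}
A map $u:M\to M'$ of $\Gamma$-spaces is a \emph{universal equivalence} if $F\wedge u$ is a stable equivalence for every $\Gamma$-space $F$.
\end{defn}

A universal equivalence is a stable equivalence. Composites and smash products of universal equivalences are universal equivalences.

\begin{lem}\label{test}
Suppose that, for all $n\geq1$ and all subgroups $K\subset\Sigma_n$, the map $u$ induces a stable equivalence from $Z\mapsto M(Z^n)/K$ to $Z\mapsto M'(Z^n)/K$. Then $u$ is a universal equivalence.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of $\Gamma$-sets $F$ for which $F\wedge u$ is a stable equivalence. Since we may pass to diagonals, it suffices to show that $\mathcal C$ contains all $\Gamma$-sets. It is closed under wedges and filtered colimits, and it contains the $\Gamma^n/K$ by \eqref{rep}. By Corollary \ref{weighted}$(ii)$ and the long exact sequence, if $F'\subset F$ and two of $F'$, $F$, $F/F'$ lie in $\mathcal C$, then so does the third.

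We use the skeleton filtration of \cite{Lyd}. Let $F^{(n)}\subset F$ be the sub-$\Gamma$-set of elements whose support has at most $n$ points. Let $C_{n,K}$ be the quotient of $\Gamma^n/K$ by $(\Gamma^n/K)^{(n-1)}$. Apart from the base point, $C_{n,K}(Z)$ consists of the $K$-orbits of injections $v:\{1,\dots,n\}\to Z\setminus\{*\}$. By Theorem \ref{normal} with $r=1$, the elements of $F(Z)$ with a support of $n$ points are the $\Sigma_n$-orbits of pairs $(a,v)$, where $a\in F(n_+)$ has full support and $v$ is such an injection. Hence
\[
F^{(n)}/F^{(n-1)}\cong\bigvee_a C_{n,K_a},
\]
where $a$ runs through representatives of the $\Sigma_n$-orbits of elements of full support, and $K_a$ is the stabilizer of $a$.

We show by induction that $F^{(n)}\in\mathcal C$ for all $F$, starting from $F^{(0)}=*$. The case $n-1$, applied to $\Gamma^n/K$, gives $C_{n,K}\in\mathcal C$, and the above decomposition then gives the case $n$. Finally $F=\bigcup_nF^{(n)}$.
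\end{proof}

\begin{prop}\label{universal}
The following maps are universal equivalences.

$(i)$ $HA\to HA^\gp$, for a commutative monoid $A$.

$(ii)$ $HA\to HA'$, for a weak equivalence $A\to A'$ of simplicial abelian groups.

$(iii)$ The natural map $Y\wedge HA\to H(A[Y])$, for an abelian group $A$ and a pointed simplicial set $Y$.
\end{prop}

\begin{proof}
Put $X=(S^N)^n$, with $N\geq2$. By Lemmas \ref{test} and \ref{classical}$(i)$, it suffices to show that each of these maps, evaluated on $X$, is $(2N-1)$-connected on the fixed points of every subgroup $L\subset\Sigma_n$. For a discrete monoid $A$, the simplicial monoid $A[X]^L$ is the value on $S^N$ of the $\Gamma$-set $Z\mapsto A[Z^n]^L$, so it is $(N-1)$-connected. In each degree it is a direct sum of copies of $A$, one for each $L$-orbit of simplices other than the base point.

$(i)$ The group completion of $A[X]^L$ is therefore $A^\gp[X]^L$, and Lemma \ref{classical}$(ii)$ applies.

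$(ii)$ We have $A[X]^L=A\otimes\Z[X]^L$, and $\Z[X]^L$ is degreewise free. Tensoring with it preserves weak equivalences, by the Eilenberg--Zilber and K\"unneth theorems.

$(iii)$ With $J=A[X]^L$, the map on fixed points is $Y\wedge J\to J[Y]$. In each simplicial degree of $Y$ it is the inclusion of a wedge of copies of $J$ into their weak product. This inclusion is $(2N-1)$-connected because $J$ is $(N-1)$-connected, and passing to the diagonal preserves this connectivity.
\end{proof}

\section{The homotopy groups of $H\Z\wedge H\Z$}

\subsection{Summation over subgraphs}

For a non-empty $r$-graph $G$ with set of edges $E$, consider the $\Gamma$-set
\[
Q_G(Z)=Z^{\wedge E}/\Aut G .
\]
Its elements other than the base point are the isomorphism classes of labellings of $G$, which we denote by $[G,x]$. Thus $T_r(Z)$ and $\bigvee_GQ_G(Z)$ have the same elements, but they are different functors. If $\phi$ sends the label of an edge to $*$, it deletes that edge from $(G,x)$, whereas it sends $[G,x]$ to the base point. Sums over $G$ always run over isomorphism classes.

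Disjoint union makes $T_r(Z)$ a commutative monoid, naturally in $Z$. This monoid is free on the connected labelled $r$-graphs.

\begin{prop}\label{split}
The following formulas define isomorphisms of abelian groups, natural in $Z$:
\begin{align*}
\Theta&:\Z[T_r(Z)]\longrightarrow\bigoplus_{G\neq\emptyset}\Z[Q_G(Z)], &
\Theta(G,x)&=\sum_{\emptyset\neq S\subset E}[G_S,x|_S],\\
\theta&:T_r(Z)^\gp\longrightarrow\bigoplus_{G\ \mathrm{connected}}\Z[Q_G(Z)], &
\theta(G,x)&=\sum_{S\subset E,\ G_S\ \mathrm{connected}}[G_S,x|_S].
\end{align*}
\end{prop}

\begin{proof}
A connected subgraph of a disjoint union lies in one of the two summands, so $\theta$ is additive. A pointed map $\phi$ kills exactly the terms for which $S$ contains an edge $e$ with $\phi(x(e))=*$. By Lemma \ref{graphs}, the remaining terms are those attached to the image of $(G,x)$. This proves that both maps are natural. In both cases the source and the target have bases indexed by the same labelled graphs, and $(G,x)$ is sent to $[G,x]$ plus terms with fewer edges. Hence both maps are bijective.
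\end{proof}

We let $h_n(G)=\varinjlim_N\widetilde H_{n+N}(Q_G(S^N);\Z)$ be the homology of the spectrum $\underline{Q_G}$.

\begin{cor}\label{sum}
For $r\geq1$ the spectrum of $H\Z^{\wedge r}$ is a wedge of Eilenberg--Mac Lane spectra, and
\[
\pi_n(H\Z^{\wedge r})\cong\bigoplus_{G\ \mathrm{connected}}h_n(G).
\]
\end{cor}

\begin{proof}
The map $T_r\to H\Z^{\wedge r}$ is a stable equivalence by Proposition \ref{universal}$(i)$. So is $T_r\to T_r^\gp$, by Lemma \ref{classical}$(ii)$. By Proposition \ref{split}, $T_r^\gp$ is isomorphic to $Z\mapsto\Z[Q(Z)]$, where $Q$ is the wedge of the $Q_G$ with $G$ connected. The spectrum of this last $\Gamma$-set is the derived smash product of $\underline{H\Z}$ and $\underline Q$. It is a wedge of Eilenberg--Mac Lane spectra, and its homotopy is the homology of $\underline Q$.
\end{proof}

\subsection{The contribution of a graph}

The graph with one edge has $Q_G=\sss$ and contributes $\Z$ in degree $0$. Assume now that $|E|\geq2$, and let $W\subset\R^E$ be the hyperplane of vectors with sum zero. The realization of $(S^N)^{\wedge E}$ is the one-point compactification $S^N\wedge S^{NW}$ of $\R^N\oplus W^N$. The structure maps of $\underline{Q_G}$ are induced by the inclusions $S^{NW}\subset S^{(N+1)W}$.

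Let $U$ be the union of the unit spheres of the $W^N$. Its unreduced suspension is $S^{\infty W}=\bigcup_NS^{NW}$. For a group $L$ of permutations of $E$ we set
\[
h_n(L)=\widetilde H_n(S^{\infty W}/L)=\widetilde H_{n-1}(U/L),
\]
so that $h_n(G)=h_n(\Aut G)$. The fixed set $U^L$ is empty if $L$ is transitive on $E$. Otherwise it is an infinite-dimensional sphere, hence contractible.

\begin{lem}\label{perm}
Let $L$ be a group of permutations of $E$, with $|E|\geq2$.

$(i)$ One has $h_0(L)=h_1(L)=0$. If $L$ is intransitive, then $h_*(L)=0$.

$(ii)$ If $L$ is generated by intransitive subgroups, then $h_2(L)=0$.

$(iii)$ If $|E|$ is a power of a prime $p$, then $p\,h_*(L)=0$. If $|E|$ is not a prime power, then $h_*(L)=0$.

$(iv)$ If $P\subset L$ acts simply transitively on $E$ and is its own normalizer in $L$, then $h_*(P)$ is a direct summand of $h_*(L)$.
\end{lem}

\begin{proof}
$(i)$ The space $U/L$ is non-empty and connected. If $L$ is intransitive, all its subgroups have contractible fixed sets, so $U/L$ is contractible.

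$(ii)$ When a finite group acts on a simply connected finite complex, the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements with a fixed point \cite{Arm}. We apply this to the unit spheres of the $W^N$, $N\geq3$, and find that $U/L$ is simply connected.

$(iii)$ Let $C$ be the reduced cellular chain complex of $S^{\infty W}$ for an equivariant cell structure. For $K\subset L$, the group $h_*(K)$ is the homology of the complex of coinvariants $C_K$. Besides the projection $C_K\to C_L$ there is the transfer
\[
C_L\to C_K,\qquad [z]\mapsto\sum_{Kg\in K\backslash L}[gz].
\]
The composite $C_L\to C_K\to C_L$ is multiplication by $[L:K]$. By $(i)$, the group $h_*(L)$ is thus killed by the greatest common divisor $d$ of the indices of the intransitive subgroups.

Let $p$ be a prime and $P$ a Sylow $p$-subgroup of $L$. If $P$ is intransitive, then $p\nmid d$. If $P$ is transitive, then $|E|$ is a power of $p$. In this case a maximal subgroup of $P$ containing the stabilizer of a point is intransitive and has index $p$ in $P$, so $p^2\nmid d$. This proves $(iii)$.

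$(iv)$ The composite $C_P\to C_L\to C_P$ is a sum over the double cosets $PgP$. The term of $PgP$ factors through $C_{P\cap g^{-1}Pg}$, and the term of $P$ itself is the identity. For $g\notin P$ the group $P\cap g^{-1}Pg$ is a proper subgroup of $P$, hence intransitive. By $(i)$, the composite induces the identity of $h_*(P)$.
\end{proof}

\begin{lem}\label{degtwo}
If an $r$-graph $G$ has at least three edges, then $h_2(G)=0$.
\end{lem}

\begin{proof}
We show that $L=\Aut G$ is generated by intransitive subgroups. We may assume that $L$ is transitive. We may also discard those $\rho_s$ which are the total relation, since this does not change $L$.

Suppose that the resulting graph is connected. Fix an edge $e$, and let $L_s$ be the stabilizer of its $\rho_s$-class. The group $L_s$ is intransitive on $E$ and transitive on that class. Let $L'$ be generated by the $L_s$. The orbit $L'e$ is a union of $\rho_s$-classes for every $s$, hence equals $E$. As $L'$ contains the stabilizer of $e$, we get $L'=L$.

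If the graph is not connected, then $L$ is generated by the subgroup preserving every component, together with involutions exchanging two components. That subgroup is intransitive, and so is a group of order two, because $|E|\geq3$.
\end{proof}

\begin{lem}\label{ranktwo}
Let $P$ be a non-cyclic finite $p$-group generated by two elements, acting simply transitively on $E$. Then $h_n(P)\neq0$ for all $n\geq3$.
\end{lem}

\begin{proof}
The fixed set $U^K$ is contractible for $K\neq P$ and empty for $K=P$. This property determines a $P$-CW complex up to equivariant homotopy equivalence. The Frattini quotient of $P$ is $V\cong(\Z/p)^2$, and a subgroup of $P$ is proper exactly when its image in $V$ is proper. So we may replace $U$ by the double mapping cylinder of the projections
\[
EV\longleftarrow\coprod_\ell EV\times E(V/\ell)\longrightarrow\coprod_\ell E(V/\ell).
\]
Here $\ell$ runs through the $p+1$ lines of $V$, and $EV$, $E(V/\ell)$ are the universal free spaces. Indeed this cylinder is contractible, its $\ell$-fixed set is $E(V/\ell)$, and its $V$-fixed set is empty. Passing to orbits, we get a Mayer--Vietoris exact sequence
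\[
H_{m+1}(U/P)\longrightarrow\bigoplus_\ell H_m(V;\Z)\longrightarrow H_m(V;\Z)\oplus\bigoplus_\ell H_m(V/\ell;\Z).
\]
For $m\geq1$ the groups $H_m(V;\Z)$ and $H_m(\Z/p;\Z)$ are $\F_p$-vector spaces, of dimensions $d_m$ and $e_m$. By the K\"unneth formula, $(d_m,e_m)=(m/2,0)$ for $m$ even and $(d_m,e_m)=((m+3)/2,1)$ for $m$ odd. The kernel of the second arrow has dimension at least $pd_m-(p+1)e_m$, which is positive in both cases. Hence $h_{m+2}(P)=H_{m+1}(U/P)\neq0$.
\end{proof}

\subsection{Coset graphs of $p$-groups}

\begin{lem}\label{groups}
For every prime $p$ there are non-cyclic finite $p$-groups $P$ of arbitrarily large order, generated by two elements $a,b$ of order $p$, such that the identity is the only automorphism of $P$ preserving both $\langle a\rangle$ and $\langle b\rangle$.
\end{lem}

\begin{proof}
For $p=2$ take the dihedral groups of order $2^k$, $k\geq2$, generated by two reflections.

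Let $p$ be odd. Let $\zeta$ be a primitive $p$-th root of unity, $O=\Z[\zeta]$ and $\lambda=\zeta-1$. Recall that $O/\lambda O=\F_p$, and that $\zeta^i-\zeta^j$ is a unit times $\lambda$ when $i\not\equiv j \pmod p$. Consider the ring
\[
\mathcal D=\{(u,w)\in O\times O\mid u\equiv w \bmod\lambda\}.
\]
It is generated by $\xi=(\zeta,\zeta)$ and $\eta=(\zeta,\zeta^{-1})$, since $\Z[\xi]$ is the diagonal and $(\xi-\eta)\Z[\xi]=0\times\lambda O$. Fix $k\geq2$, and let $\mathfrak a$ be the ideal of $\mathcal D$ generated by the element $(\lambda^k,\lambda^{k+1})$. It lies between $\lambda^{k+2}(O\times O)$ and $\lambda^k(O\times O)$. So its index is a power of $p$ which tends to infinity with $k$.

Let $\Lambda$ be the group of affine transformations of $\mathcal D$ generated by
\[
a(z)=\xi z,\qquad b(z)=\eta z+1 .
\]
Both have order $p$, because $1+\eta+\dots+\eta^{p-1}=0$. The commutator $aba^{-1}b^{-1}$ is the translation by $\xi-1$. Hence the commutator subgroup $\Lambda'$ consists of the translations by $(\xi-1)\mathcal D$. The linear parts show that $\Lambda/\Lambda'\cong(\Z/p)^2$. Let $P$ be the quotient of $\Lambda$ by the translations by $(\xi-1)\mathfrak a$. It is a non-cyclic finite $p$-group. As $\xi-1$ is not a zero divisor, its commutator subgroup is $P'\cong\mathcal D/\mathfrak a$, and $a,b$ act on $P'$ as $\xi,\eta$.

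Let $\sigma$ be an automorphism of $P$ with $\sigma(a)=a^i$ and $\sigma(b)=b^j$, where $0<i,j<p$. For $f\in\Z[X,Y]$, the restriction of $\sigma$ to $P'$ conjugates the operator $f(\xi,\eta)$ into $f(\xi^i,\eta^j)$. Therefore
\begin{equation}\label{ann}
f(\xi,\eta)\in\mathfrak a\quad\Longrightarrow\quad f(\xi^i,\eta^j)\in\mathfrak a .
\end{equation}
Take first $f=(X-Y)(XY-1)$, which vanishes at $(\xi,\eta)$. The second coordinate of $f(\xi^i,\eta^j)$ is $(\zeta^i-\zeta^{-j})(\zeta^{i-j}-1)$. By \eqref{ann} it is divisible by $\lambda^3$, which forces $j\equiv\pm i \pmod p$.

Next choose $f$ with $f(\xi,\eta)=(\lambda^k,\lambda^{k+1})$. The Galois automorphism $\zeta\mapsto\zeta^i$ sends $\lambda$ to $\epsilon\lambda$, where $\epsilon$ is a unit and $\epsilon\equiv i\bmod\lambda$. If $j\equiv-i$, then
\[
f(\xi^i,\eta^j)=\bigl((\epsilon\lambda)^{k+1},(\epsilon\lambda)^k\bigr),
\]
which is not in $\mathfrak a$. So $j=i$, and $f(\xi^i,\eta^j)=((\epsilon\lambda)^k,(\epsilon\lambda)^{k+1})$. This lies in $\mathfrak a$ only if $\epsilon^k\equiv\epsilon^{k+1}\bmod\lambda$, that is, only if $i=1$. Thus $\sigma$ is the identity.
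\end{proof}

\begin{lem}\label{many}
Let $r\geq2$ and let $p$ be a prime. There are infinitely many connected $r$-graphs $G$ such that $h_n(G)$ is a non-zero $\F_p$-vector space for every $n\geq3$.
\end{lem}

\begin{proof}
Take $P,a,b$ as in Lemma \ref{groups}. Let $E=P$. Let the classes of $\rho_1$ and $\rho_2$ be the cosets $g\langle a\rangle$ and $g\langle b\rangle$, and let the other $\rho_s$ be total. Since $\langle a\rangle\cap\langle b\rangle=1$ and $a,b$ generate $P$, this is a connected $r$-graph $G$. Left translations make $P$ a simply transitive subgroup of $\Aut G$.

Let $\sigma\in\Aut G$ normalize $P$. After composing with a translation we may assume that $\sigma(1)=1$. Then $\sigma$ conjugates the translation by $g$ into the translation by $\sigma(g)$, so $\sigma$ is a group automorphism. It preserves the classes $\langle a\rangle$ and $\langle b\rangle$ of the edge $1$, hence is the identity. Thus $P$ is its own normalizer in $\Aut G$. By Lemma \ref{perm}$(iii)$, $(iv)$ and Lemma \ref{ranktwo}, $G$ has the required property. The number of edges $|P|$ is arbitrarily large.
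\end{proof}

\subsection{The spectrum of $H\Z^{\wedge r}$}

\begin{thm}\label{main}
For $r\geq2$, the spectrum of the $\Gamma$-set $H\Z^{\wedge r}$ is the wedge of Eilenberg--Mac Lane spectra with homotopy groups
\[
\pi_0\cong\Z,\qquad\pi_1=0,\qquad\pi_2\cong(\Z/2)^{2^r-2},\qquad
\pi_n\cong\bigoplus_{p\ \mathrm{prime}}(\Z/p)^{(\N)}\quad(n\geq3).
\]
\end{thm}

\begin{proof}
We evaluate the sum of Corollary \ref{sum}. In degrees $0$ and $1$ only the graph with one edge can contribute, by Lemma \ref{perm}$(i)$.

In degree $2$ only the graphs with two edges contribute, by Lemma \ref{degtwo}. For such a graph each $\rho_s$ is the equality or the total relation. At least one is the equality, and connectedness means that at least one is total. This leaves $2^r-2$ graphs. For each of them $U/\Aut G=\R P^\infty$, so $h_2(G)=\Z/2$.

Let $n\geq3$. By Lemma \ref{perm}$(iii)$, the group $\pi_n$ is a direct sum over the primes $p$ of $\F_p$-vector spaces. It is countable, since there are countably many graphs and each $h_n(G)$ is countable. Each of these vector spaces has infinite dimension by Lemma \ref{many}.
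\end{proof}

\begin{rem}
For $r=1$, the isomorphism $\Theta$ is the Steenrod--Dold splitting, and it gives $H_n(\underline{H\Z})\cong\bigoplus_{m\geq2}h_n(\Sigma_m)$ for $n>0$. These are the homotopy groups of the derived square of $H\Z$. For $r=2$ they occur twice in Corollary \ref{sum}: once from the stars $K_{1,m}$ and once from the stars $K_{m,1}$. All the other summands come from connected edge-transitive bipartite graphs which are not stars and whose number of edges is a prime power.
\end{rem}

\subsection{Comparison with the derived smash product}

We write $\mathbb M(A)$ for the Moore spectrum of an abelian group $A$. Smash products of spectra are derived.

\begin{thm}\label{coeff}
Let $A_1,\dots,A_r$ be commutative monoids, with $r\geq2$.

$(i)$ The spectrum of $HA_1\wedge\dots\wedge HA_r$ is equivalent to $\mathbb M(A_1^\gp)\wedge\dots\wedge\mathbb M(A_r^\gp)\wedge\underline{H\Z^{\wedge r}}$. It is the wedge of Eilenberg--Mac Lane spectra with homotopy groups
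\[
\pi_n\cong\bigoplus_{j=0}^nH_{n-j}\bigl(\pi_j(H\Z^{\wedge r})\otimes^L_\Z A_1^\gp\otimes^L_\Z\dots\otimes^L_\Z A_r^\gp\bigr).
\]

$(ii)$ The comparison map \eqref{compar} for $HA_1,\dots,HA_r$ is a stable equivalence if and only if, for every prime $p$, multiplication by $p$ is bijective on at least one of the groups $A_s^\gp$.
\end{thm}

\begin{proof}
$(i)$ Choose a pointed simplicial set $Y_s$ whose reduced homology is $A_s^\gp$, concentrated in degree $2$. The simplicial abelian groups $\Z[Y_s]$ and $A_s^\gp[S^2]$ have the same homotopy groups, concentrated in one degree, so they are linked by weak equivalences. By Proposition \ref{universal} we get a chain of universal equivalences
\begin{equation}\label{chain}
S^2\wedge HA_s\to S^2\wedge HA_s^\gp\to H(A_s^\gp[S^2])\simeq H(\Z[Y_s])\leftarrow Y_s\wedge H\Z .
\end{equation}
Smashing these chains together and desuspending $2r$ times gives the first assertion. The second follows from Theorem \ref{main}, because $\underline{H\pi}\wedge\mathbb M(A)$ is the Eilenberg--Mac Lane spectrum of the complex $\pi\otimes^L_\Z A$.

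$(ii)$ Let $C$ be the cone of the comparison map for $r$ copies of $H\Z$. The source of this map has $\pi_0=\Z$ and finite higher homotopy groups. Its composite with the product $H\Z^{\wedge r}\to H\Z$ is bijective on $\pi_0$. By Theorem \ref{main}, it follows that $C$ is rationally trivial and that $\pi_3C$ has elements of order $p$ for every prime $p$. So $p$ does not act invertibly on $C$. Since $C$ is connective, this means that $H_*(C;\F_p)\neq0$ for every $p$.

The comparison map is natural, and $Y\wedge F^c$ is a cofibrant replacement of $Y\wedge F$. Hence \eqref{chain} identifies the cone of the comparison map for the $HA_s$ with
\[
\mathbb M(A_1^\gp)\wedge\dots\wedge\mathbb M(A_r^\gp)\wedge C .
\]
This spectrum is connective and rationally trivial. It therefore vanishes if and only if its homology with coefficients in $\F_p$ vanishes for all $p$. By the K\"unneth formula, this holds exactly when for each $p$ there is an $s$ with $H_*(\mathbb M(A_s^\gp);\F_p)=0$. The latter groups are the cokernel and the kernel of $p$ on $A_s^\gp$.
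\end{proof}

For instance, $\pi_n(H\F_p\wedge H\F_p)$ has infinite dimension over $\F_p$ for all $n\geq3$, whereas the dual Steenrod algebra is finite in each degree.

\section{Hochschild homology over $\sss$}

For an $\sss$-algebra $\mathcal A$, possibly simplicial, let $\cy(\mathcal A)$ be the diagonal of the cyclic bar construction $[q]\mapsto\mathcal A^{\wedge(q+1)}$. Its faces multiply two cyclically adjacent factors and its degeneracies insert the unit. If a morphism of $\sss$-algebras is a universal equivalence, then so are its smash powers, and it induces a stable equivalence on $\cy$.

\subsection{The case of the integers}

\begin{prop}\label{hochz}
The product $\cy(H\Z)\to H\Z$ is a stable equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{universal}$(i)$ we may replace $\Z$ by $\N$. Multiplying two factors of $T_{q+1}$ replaces two index sets $I_s,I_t$ of an array by $I_s\times I_t$ and multiplies the weights. In terms of Lemma \ref{graphs}, it replaces $\rho_s,\rho_t$ by $\rho_s\cap\rho_t$. The unit inserts the total relation.

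Let $D_n$ be the simplicial set whose $q$-simplices are the $(q+1)$-graphs $(\rho_0,\dots,\rho_q)$ on $\{1,\dots,n\}$, with these operations as faces and degeneracies. The group $\Sigma_n$ acts on $D_n$. The operations commute with restriction to a subset of edges. So the maps $\Theta$ of Proposition \ref{split} assemble into an isomorphism of simplicial abelian groups, natural in $Z$,
\[
\Z[\cy(H\N)(Z)]\cong\bigoplus_{n\geq1}\Z\bigl[(D_{n+}\wedge Z^{\wedge n})/\Sigma_n\bigr].
\]
Under this isomorphism and $\Theta$ for $r=1$, the product $\cy(H\N)\to H\N$ corresponds to the maps from $D_n$ to a point.

We claim that $D_n^L$ is weakly contractible for every subgroup $L\subset\Sigma_n$. It has exactly one vertex. Termwise intersection of relations is a simplicial map $\mu:D_n^L\times D_n^L\to D_n^L$ which is associative, commutative and idempotent. We now use a classical argument on spaces with a mean (compare \cite{Eck}). Let $\pi$ be a homotopy group of $D_n^L$, written multiplicatively, and let $e$ be the endomorphism
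\[
e(g)=\mu_*(g,1)=\mu_*(1,g)
\]
of $\pi$. Idempotence gives $g=\mu_*(g,g)=e(g)^2$, and associativity gives $e\circ e=e$. Applying $e$ to the first identity yields $e(g)=e(g)^2$. Hence $e(g)=1$ and $g=1$, which proves the claim.

By Lemma \ref{classical}$(i)$, the map $(D_{n+}\wedge X^{\wedge n})/\Sigma_n\to X^{\wedge n}/\Sigma_n$ is then a weak equivalence for $X=S^N$. So $\cy(H\N)(S^N)\to H\N(S^N)$ is an isomorphism on integral homology for all $N$. A map of connective spectra which is an isomorphism on integral homology is a stable equivalence.
\end{proof}

\subsection{Arbitrary rings}

For a ring $R$, let $C(R)$ be the Hochschild simplicial abelian group $[q]\mapsto R^{\otimes(q+1)}$. Let $R_\bullet\to R$ be the standard simplicial resolution by free associative rings. The Shukla homology \cite{Shu}, or derived Hochschild homology, of $R$ over $\Z$ is ${\rm Sh}_*(R)=\pi_*C(R_\bullet)$, where one takes the diagonal.

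\begin{thm}\label{hoch}
For every ring $R$ there are natural stable equivalences
\[
\cy(HR)\longleftarrow\cy(HR_\bullet)\longrightarrow H(C(R_\bullet)).
\]
Thus $\pi_*\cy(HR)\cong{\rm Sh}_*(R)$. For a semiring $R$ one has $\pi_*\cy(HR)\cong{\rm Sh}_*(R^\gp)$.
\end{thm}

\begin{proof}
The left map is a stable equivalence by Proposition \ref{universal}$(ii)$. The right map is induced by the natural maps $HA\wedge HB\to H(A\otimes B)$, and we may check it in each degree of the resolution. So let $R=\Z[M_+]$ be the ring of a free monoid $M$. The morphism of $\sss$-algebras $M_+\wedge H\Z\to HR$ is a universal equivalence by Proposition \ref{universal}$(iii)$. Let $Y$ be the cyclic nerve $[q]\mapsto M^{q+1}$ with a base point added. Then $\cy(M_+\wedge H\Z)=Y\wedge\cy(H\Z)$ and $C(R)=\Z[Y]$, and we have a commutative square
\[
\begin{array}{ccc}
Y\wedge\cy(H\Z)&\longrightarrow&\cy(HR)\\[2pt]
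\big\downarrow&&\big\downarrow\\[2pt]
Y\wedge H\Z&\longrightarrow&H(\Z[Y]).
\end{array}
\]
The top map is a stable equivalence, since it is induced by a universal equivalence. So is the left map, by Proposition \ref{hochz}, and so is the bottom map, by Proposition \ref{universal}$(iii)$. Hence the right map is a stable equivalence. The statement on semirings follows from Proposition \ref{universal}$(i)$.
\end{proof}

\begin{rem}
With derived smash products, the cyclic bar construction gives topological Hochschild homology. B\"okstedt \cite{Bok} showed that $\pi_{2i-1}{\rm THH}(\Z)\cong\Z/i$ for $i\geq1$. By Proposition \ref{hochz}, all these classes vanish in $\cy(H\Z)$, although every term $H\Z^{\wedge(q+1)}$ with $q\geq1$ has infinite $p$-torsion, for each prime $p$, in all degrees $\geq3$.
\end{rem}

\end{document}
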